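\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{que}[thm]{Question}
\newcommand{\eps}{\varepsilon}
\newcommand{\restrict}{\upharpoonright}
\newcommand{\mc}{\mathcal}
\newcommand{\E}{\mathbb E}
\DeclareMathOperator{\DNR}{DNR}
\DeclareMathOperator{\dom}{dom}

\begin{document}
\title{A threshold for computing positive dimension\\ from bounded DNR functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that every diagonally nonrecursive function bounded by an order function $h$ computes a sequence of positive effective Hausdorff dimension if and only if $\sum_{n<N}1/h(n)$ eventually exceeds some positive power of $N$. In particular a linear bound does not suffice, which answers a question of Liu. For the bound $n^\alpha$, $0<\alpha\le 1$, the largest dimension that can be guaranteed is exactly $1-\alpha$.
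\end{abstract}

\section{Introduction}

A diagonally nonrecursive (DNR) function is unpredictable in a modest way: at each argument it avoids one value that a machine might propose. The fewer values it has to choose from, the more impressive this is. A DNR function with a constant bound has PA degree \cite{J}, and so computes a random set, whereas an unbounded one need not compute even a sequence of positive effective Hausdorff dimension (see \cite{Liu}). We ask at what rate of growth the ability to compute positive dimension is lost, and how much dimension is available before that point.

Let $h$ be an \emph{order function}, that is, a computable, nondecreasing, unbounded function with $h\ge 2$. Put
\[
 L(N)=\sum_{n<N}\frac1{h(n)},\qquad \delta(h)=\liminf_{N\to\infty}\frac{\log L(N)}{\log N}\in[0,1].
\]
We shall prove that all $h$-bounded DNR functions compute sequences of positive dimension if and only if $\delta(h)>0$. If $h$ grows at least as fast as some positive power of $n$, then the best dimension that they all achieve is exactly $\delta(h)$. The positive half of these statements uses a linearly universal numbering, in the sense of Simpson \cite{S}. The negative half, which is our main contribution, holds with an arbitrary function in place of the diagonal one. It rests on a finite statement about hitting sets, Theorem \ref{hit}.

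Greenberg and Miller \cite{GM} showed that if $h$ grows slowly enough then every $h$-bounded DNR function computes a sequence of dimension 1, and Jananthan \cite{Jan} showed that $(\log n)^\beta$, $\beta<1/2$, is slow enough. The closest work to ours is that of Liu \cite{Liu}. He says that $\DNR_h$ \emph{encodes} a class if there is an $x\in\omega^\omega$ such that every $h$-bounded function differing everywhere from $x$ computes a member of the class. He proves that $\DNR_h$ encodes dimension 1 if and only if $\log h(n)/\log n\to0$; that it encodes dimension at least $1-\alpha$ if $\log h(n)/\log n\to\alpha<1$; and that $\DNR_{n^{1+\eps}}$ does not encode positive dimension. He asks \cite[Question 1.3]{Liu} whether $\DNR_{\eps n}$ encodes positive dimension. We answer this negatively, decide the same question for every order function, and show that his value $1-\alpha$ cannot be improved.

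The usual pigeonhole argument for bushy trees \cite{AKLS,KM} does not reach these bounds. It lets us control about $\log h(N)$ bits of a computation using the values of the oracle beyond $N$, but which outcome we get depends on the values below $N$. The list of forbidden values below $N$ takes about $N\log h(N)$ bits to describe, and we can afford a dependence on only about $L(N)$ bits. For $h(n)=n$ this means replacing $N\log N$ by roughly $\log N$. The saving will come from a bushy tree of bounded height whose nodes are partial assignments to scattered sets of coordinates.

Logarithms are to base 2, and $\ln$ is the natural logarithm.

\section{Bushy trees of patterns}

The plan of this section is to take a function of many independent variables and find a short list of its values, such that an opponent who forbids a few values of each variable can do little damage to the inputs that produce the list.

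\begin{df}
Fix $M\ge2$ and a finite family of pairwise disjoint sets, called \emph{cells}, each of size between $2$ and $M$. Let $E$ be their union and let $\Lambda=\sum_c 1/|c|$, the sum being over all cells. A \emph{pattern} is a set $\rho\subseteq E$ with at most one point in each cell, and $\dom\rho$ is the set of cells that it meets. A \emph{box} is a pattern that meets every cell. The \emph{weight} of a set $D$ of cells is $\|D\|=\sum_{c\in D}\log|c|$, and $\|\rho\|=\|\dom\rho\|$.
\end{df}

Thus $|\rho|\le\|\rho\|\le|\rho|\log M$, and a uniformly random box contains $\rho$ with probability $2^{-\|\rho\|}$. Fix $0<\eps<1$ and an integer $r\ge1$, and let $q=M^\eps$.

\begin{lem}\label{count}
For each $x\ge0$ there are at most $4^{x+\Lambda}$ patterns of weight at most $x$, and
\[
 \sum_{\|D\|\le x}r^{|D|}\le 2^{(1-\eps)x+2rq\Lambda}.
\]
\end{lem}
\begin{proof}
We have $\sum_\rho4^{-\|\rho\|}=\prod_c(1+1/|c|)\le4^\Lambda$ and
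\[
 \sum_D r^{|D|}2^{-(1-\eps)\|D\|}=\prod_c\bigl(1+r|c|^{\eps-1}\bigr)\le\prod_c(1+rq/|c|)\le 4^{rq\Lambda}.\qedhere
\]
\end{proof}

The next device is familiar from work on sunflowers; see Alweiss, Lovett, Wu, and Zhang \cite{ALWZ}.

\begin{lem}\label{kernel}
Let $\mc F$ be a nonempty family of patterns and let $p:E\to(0,\infty)$. There is a pattern $\rho$ such that
\begin{enumerate}
\item[(1)] at least a fraction $\prod_{e\in\rho}p(e)$ of the members of $\mc F$ contain $\rho$, and
\item[(2)] among these members, each $e\notin\rho$ lies in at most a fraction $p(e)$.
\end{enumerate}
\end{lem}
\begin{proof}
The empty pattern satisfies (1). Any maximal pattern satisfying (1) also satisfies (2).
\end{proof}

\begin{df}\label{rank}
Let $Y$ be a function on boxes with at most $2^b$ values. Let $d\ge1$ be an integer and suppose that $2rq\Lambda+\log(4d)\le b$. Put
\[
 b_0=\frac{b+1}\eps,\qquad b_{j+1}=(1-\eps)b_j+2rq\Lambda+\log(4d).
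\]
A pattern $\rho$ has \emph{rank $0$} if $\|\rho\|\le b_0$ and there is a nonempty family of boxes containing $\rho$, on which $Y$ is constant, such that each $e\notin\rho$ lies in at most a fraction $q/|c|$ of them, where $c$ is the cell of $e$.

A pattern $\rho$ has \emph{rank $j+1$} if $\|\rho\|\le b_{j+1}$ and there is a nonempty family of patterns of rank $j$ containing $\rho$, \emph{all with the same domain}, such that each $e\notin\rho$ lies in at most a fraction $1/r$ of them.
\end{df}

A pattern may have several ranks. Note that $b_j\le b_0$ for all $j$, and
\begin{equation}\label{bd}
 b_d\le(1-\eps)^db_0+\frac{2rq\Lambda+\log(4d)}{\eps}.
\end{equation}

\begin{lem}\label{exists}
There is a pattern of rank $d$.
\end{lem}
\begin{proof}
Let $\Omega_j$ be the set of boxes that contain a pattern of rank $j$. We show that, under the uniform measure, $\Omega_0$ has measure at least $1/2$ and each $\Omega_j\setminus\Omega_{j+1}$ has measure at most $1/(4d)$. It follows that $\Omega_d$ is nonempty.

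Fix a value of $Y$, and let $\mc F$ be the family of boxes outside $\Omega_0$ that have this value. If $\mc F$ is nonempty, apply Lemma \ref{kernel} with $p(e)=q/|c|$ for $e\in c$. The resulting $\rho$ lies in a member of $\mc F$, so it does not have rank $0$. By (2), this means that $\|\rho\|>b_0$. If $\mc F$ has measure $\lambda$, then (1) gives $\lambda q^{|\rho|}2^{-\|\rho\|}\le2^{-\|\rho\|}$. Hence $\lambda\le q^{-|\rho|}\le2^{-\eps\|\rho\|}<2^{-b-1}$. Summing over the values of $Y$ proves the first claim.

For a set $D$ of cells, let $\mc F_D$ be the family of patterns of rank $j$ with domain $D$ that contain no pattern of rank $j+1$. If $\mc F_D$ is nonempty, apply Lemma \ref{kernel} with $p=1/r$. As before, $\|\rho\|>b_{j+1}$. Only $2^{\|D\|-\|\rho\|}$ patterns with domain $D$ contain $\rho$, so $|\mc F_D|\le r^{|D|}2^{\|D\|-b_{j+1}}$. A random box therefore contains a member of $\mc F_D$ with probability at most $r^{|D|}2^{-b_{j+1}}$. Every box in $\Omega_j\setminus\Omega_{j+1}$ contains a member of some $\mc F_D$ with $\|D\|\le b_j$. By Lemma \ref{count}, the measure of these boxes is at most $2^{(1-\eps)b_j+2rq\Lambda-b_{j+1}}=1/(4d)$.
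\end{proof}

\begin{lem}\label{tree}
In the setting of Definition \ref{rank}, let $n=\lceil3r\ln(|E|+2)\rceil$. There are a fixed pattern $\rho^*$ with $\|\rho^*\|\le b_d$ and a random box $Q\supseteq\rho^*$, not necessarily uniform, such that
\begin{enumerate}
\item[(1)] $Y(Q)$ takes at most $n^d$ values, and
\item[(2)] for each $k$ and each set $B$ with at most $k$ points in every cell,
\[
 \E\,|(B\cap Q)\setminus\rho^*|\le k\,(q\Lambda+2db_0/r).
\]
\end{enumerate}
\end{lem}
\begin{proof}
Suppose $\rho$ has rank $j+1$, and draw $n$ members independently and uniformly from a family witnessing this. By the Chernoff bound, a given $e\notin\rho$ lies in more than $2n/r$ of them with probability at most $\exp(-n/(3r))<1/(|E|+1)$. So there is a list of $n$ members in which no $e\notin\rho$ occurs more than $2n/r$ times. Call the entries of this list the children of $\rho$.

Starting from a pattern $\rho^*$ of rank $d$, we obtain an $n$-branching tree of height $d$ whose leaves have rank $0$. Follow a uniformly random path to a leaf, and choose $Q$ uniformly from a fixed family witnessing that the leaf has rank $0$. The leaf determines $Y(Q)$, which gives (1).

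The children of a node have a common domain consisting of at most $b_0$ cells. These cells contain at most $kb_0$ points of $B$. So each step along the path adds at most $2kb_0/r$ points of $B$ in expectation. The passage from the leaf to $Q$ adds at most $\sum_ckq/|c|=kq\Lambda$. This gives (2).
\end{proof}

\section{Hitting sets}

\begin{df}
Let $H_i$, $i\in I$, be finitely many pairwise disjoint finite sets. A \emph{transversal} is a subset of their union with exactly one point in each $H_i$. Let $\Gamma$ map the transversals into a set of size $M=2^m$. For a set $B$, let
\[
 R(B)=\{\Gamma(f): f\text{ is a transversal and }f\cap B=\varnothing\}.
\]
For $g:I\to\omega$, we call $B\subseteq\bigcup_iH_i$ \emph{$g$-thin} if $|B\cap H_i|\le g(i)$ for all $i$. A set $S$ is a \emph{$k$-hitting set} for $\Gamma$ if $S\cap R(B)\ne\varnothing$ for every $k$-thin $B$.
\end{df}

\begin{thm}\label{hit}
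For each $k\ge1$ and $0<\eps<1$ there is an $\ell$ such that the following holds for all sufficiently large $M$. Suppose that $|H_i|\ge\ell$ for all $i$, that $s\ge1$, and that $I$ is partitioned into $U$, $V$, $W$ with
\begin{enumerate}
\item[(1)] $|U|\le s$;
\item[(2)] $2\lceil M^\eps\rceil\le|H_i|\le M$ for $i\in V$, and $\sum_{i\in V}1/|H_i|\le s$;
\item[(3)] $|H_i|\ge M/s$ for $i\in W$.
\end{enumerate}
Then every $\Gamma$ has a $k$-hitting set of size at most $M^{7\eps}s\,(|U|+1)$.
\end{thm}

We first fix the parameters of the proof. Choose an integer $t$ so large that $d=\lceil\eps^{-1}\ln(32t/\eps)\rceil$ satisfies $7d\le\eps t$. Let $\ell=tk+1$ and
\begin{gather*}
 a=M^{1/t},\qquad r=\lceil a^6\rceil,\qquad w=\lceil M^\eps\rceil,\\
 T=\lceil M^{5\eps}s\rceil,\qquad u=T/a^4,\qquad v=a^3s.
\end{gather*}
Then $a^{14}\le a^{7d}\le M^\eps$ and $m=o(a)$. All implied constants in this section, and the meaning of ``$M$ is large'', depend only on $k$ and $\eps$.

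We may assume that $s\le M^{1-7\eps}$, since otherwise the whole range of $\Gamma$ will do. We may also assume that $|H_i|=\ell$ for $i\in U$, since a hitting set for a restriction of $\Gamma$ to smaller sets $H_i$ is a hitting set for $\Gamma$. Write $E_U=\bigcup_{i\in U}H_i$, and similarly for $V$ and $W$. The letter $\mu$ will range over the $k$-thin subsets of $E_U$, of which there are at most $2^{\ell|U|}$. The letter $Z$ will range over the $k$-thin subsets of $E_W$.

Divide each $H_i$, $i\in V$, into $w$ cells of nearly equal size. Each has at least $\max(2,|H_i|/(2w))$ points. We use the terminology of Section 2 for these cells, with $E=E_V$. Thus a box has $w$ points in each $H_i$, $i\in V$. By (2) we have $|E|\le M^3$ and $\Lambda\le2w^2s$. Hence, for large $M$,
\begin{equation}\label{small}
 rq\Lambda\le T/a^6,\qquad s\le T/a^7.
\end{equation}

We now prove Theorem \ref{hit} through four lemmas. The first is a greedy shrinking argument, of the kind used in lower bounds for the missing item problem \cite{St}.

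\begin{lem}\label{stable}
Let $n\ge1$ and suppose that $R(B_0\cup B)\ne\varnothing$ for every $ng$-thin $B$.
\begin{enumerate}
\item[(1)] There is an $(n-1)g$-thin $B_1$ such that $|R(B_0\cup B_1\cup B)|\ge M^{-1/n}|R(B_0\cup B_1)|$ for all $g$-thin $B$.
\item[(2)] There is an $(n-1)g$-thin $B_1$ such that $|R(B_0\cup B_1\cup B)|\ge|R(B_0\cup B_1)|-M/n$ for all $g$-thin $B$.
\end{enumerate}
\end{lem}
\begin{proof}
Otherwise we could add $n$ successive $g$-thin sets to $B_0$, each violating the inequality. This would bring the size of $R$ from at most $M$ to less than $1$.
\end{proof}

\begin{lem}\label{family}
For each box $Q$ there are nonempty sets $A(\mu,P,Z)\subseteq A(\mu)\subseteq A$, defined for all $\mu$, all $Z$, and all $(r+k)$-thin $P\subseteq E_V$, such that
\begin{enumerate}
\item[(1)] $A(\mu,P,Z)\subseteq R\bigl(\mu\cup P\cup Z\cup(E_V\setminus Q)\bigr)$;
\item[(2)] $|A(\mu)|\ge|A|/a$ and $|A(\mu,P,Z)|\ge(1-1/a)|A(\mu)|$;
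\item[(3)] for fixed $\mu$ and $P$ there are at most $(M+1)^v$ distinct sets $A(\mu,P,Z)$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $n_2=\lceil ma\rceil$ and $n_3=\lceil M/v\rceil$. Define three functions on $I$ by their constant values on $U$, $V$, $W$:
\[
 g_1=(k,\ n_2(r+k),\ n_2n_3k),\qquad g_2=(0,\ r+k,\ n_3k),\qquad g_3=(0,0,k).
\]
Let $B_0=E_V\setminus Q$. We have $tk<\ell$, and for large $M$,
\[
 tn_2(r+k)=O(ma^7)<w,\qquad tn_2n_3k=O\bigl(mM/(a^2s)\bigr)<M/s.
\]
So $R(B_0\cup B)\ne\varnothing$ for every $tg_1$-thin $B$. Moreover, the union of $\mu$ with an $n_2g_2$-thin set is $g_1$-thin, and the union of $P$ with an $n_3g_3$-thin set is $g_2$-thin. This justifies the following three applications of Lemma \ref{stable}.

Apply part (1) to $B_0$, with $g_1$ and $t$, to get $B_1$. Let $A=R(B_0\cup B_1)$.

For each $\mu$ apply part (1) to $B_0\cup B_1\cup\mu$, with $g_2$ and $n_2$, to get $B_2$. Let $A(\mu)=R(B_0\cup B_1\cup\mu\cup B_2)$. As $\mu\cup B_2$ is $g_1$-thin, $|A(\mu)|\ge|A|/a$.

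For each $\mu$ and $P$ apply part (2) to $B_0\cup B_1\cup\mu\cup B_2\cup P$, with $g_3$ and $n_3$, to get $B_3$. Let
\[
 A(\mu,P,Z)=R(B_0\cup B_1\cup\mu\cup B_2\cup P\cup B_3\cup Z).
\]
Then (1) is clear. The set $P\cup B_3\cup Z$ is $g_2$-thin and $M^{-1/n_2}\ge2^{-1/a}\ge1-1/a$, which gives (2). Finally, $A(\mu,P,Z)$ is obtained from $A(\mu,P,\varnothing)$ by removing at most $M/n_3\le v$ points, which gives (3).
\end{proof}

Fix such sets for each box $Q$. Given $Q$ and an $r$-thin $P\subseteq E_V$, say that a sequence of values \emph{protects $\mu$ from $P$} if it has a term in $A(\mu,P\cup P',Z)$ for every $Z$ and every $k$-thin $P'\subseteq E_V$ with $|P'|\le u$.

\begin{lem}\label{sample}
Let $\mc D$ be a probability distribution on the sets $\mu$. For each box $Q$ there is a sequence $Y(Q)$ of $T$ values with the following property. For every $r$-thin pattern $P$ with $\|P\|\le Tm/(8t)$, the set of $\mu$ that $Y(Q)$ protects from $P$ has $\mc D$-measure greater than $1/a$.
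\end{lem}
\begin{proof}
Let $\pi$ be the distribution on $A$ obtained by drawing $\mu$ from $\mc D$ and then drawing a uniform element of $A(\mu)$. Let $Y$ consist of $T$ independent draws from $\pi$.

Suppose that the conclusion fails for $Y$ and some $P$. The set $F$ of unprotected $\mu$ has measure at least $1-1/a$. For each $\mu\in F$ choose a set $A'_\mu=A(\mu,P\cup P',Z)$ that $Y$ misses, with $P'$ and $Z$ as in the definition of protection. For $\mu\notin F$ let $A'_\mu=\varnothing$. Put
\[
 \pi'(y)=\sum_{\mu:\,y\in A'_\mu}\frac{\mc D(\mu)}{|A(\mu)|},\qquad
 G=\bigl\{y:\mc D\{\mu:y\in A'_\mu\}\ge a^{-2}\bigr\}.
\]
Then $\pi'\le\pi$. By Lemma \ref{family}(2), $\pi'(A)\ge(1-1/a)^2$, and $\pi'(y)\le1/(a|A|)$ for $y\notin G$. Hence $\pi(G)\ge1-3/a$.

Draw $\lfloor a^3\rfloor$ sets $\mu$ independently from $\mc D$. A given $y\in G$ lies in none of the corresponding $A'_\mu$ with probability at most $(1-a^{-2})^{\lfloor a^3\rfloor}<1/M$. So $G$ is covered by at most $a^3$ of the sets $A'_\mu$.

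We have shown that if $Y$ fails, then for some $P$ it misses a set of $\pi$-measure at least $1-3/a$ that is a union of at most $a^3$ sets of the form $A(\mu,P\cup P',Z)$. We count such unions. The number of $P$ is bounded by Lemma \ref{count}. There are at most $2^{\ell s}$ sets $\mu$ and at most $M^{4u}$ sets $P'$. By Lemma \ref{family}(3) and \eqref{small}, the logarithm of the number of unions is at most
\[
 \frac{Tm}{4t}+2\Lambda+a^3(\ell s+4um+2vm+1)=\frac{Tm}{4t}+O\Bigl(\frac{Tm}a\Bigr).
\]
Each union of measure at least $1-3/a$ is missed with probability at most $(3/a)^T\le2^{-Tm/(2t)}$. For large $M$, therefore, $Y$ fails with probability less than $1$.
\end{proof}

Say that a set $S$ \emph{serves} $\mu$ if $S$ meets $R(B)$ for every $k$-thin $B$ with $B\cap E_U=\mu$.

\begin{lem}\label{serve}
For each distribution $\mc D$ there is a set $S$ with $|S|\le M^\eps T$ such that the set of $\mu$ served by $S$ has $\mc D$-measure at least $1/(2a)$.
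\end{lem}
\begin{proof}
The function $Y$ of Lemma \ref{sample} has at most $2^b$ values, where $b=Tm$. By \eqref{small} we may apply Lemma \ref{tree} to it, obtaining $\rho^*$ and a random box $Q$. Since $(1-\eps)^d\le\eps/(32t)$, \eqref{bd} and \eqref{small} give $\|\rho^*\|\le Tm/(8t)$ for large $M$. Let $S$ consist of all terms of all the possible sequences $Y(Q)$. As $\lceil3r\ln(|E|+2)\rceil\le a^7$, we have $|S|\le a^{7d}T\le M^\eps T$.

Obtain $P$ from $\rho^*$ by discarding its points in those $H_i$ where it has more than $r$ points. Then $P$ is an $r$-thin pattern of weight at most $Tm/(8t)$. At most $b_0/r$ of the sets $H_i$ are affected. So for each $k$-thin $B$, Lemma \ref{tree}(2) gives
\begin{equation}\label{few}
 \E\,|(B\cap Q)\setminus P|\le k\bigl(q\Lambda+(2d+1)b_0/r\bigr)=O(Tm/a^6)\le\frac u{2a}.
\end{equation}

Suppose that the set $F$ of unserved $\mu$ has measure greater than $1-1/(2a)$. For each $\mu\in F$ fix a $k$-thin $B_\mu$ with $B_\mu\cap E_U=\mu$ and $S\cap R(B_\mu)=\varnothing$. Draw $\mu$ from $\mc D$, independently of $Q$. By Lemma \ref{sample}, with probability greater than $1/(2a)$ we have $\mu\in F$ and $Y(Q)$ protects $\mu$ from $P$. By \eqref{few} and Markov's inequality, the probability that $\mu\in F$ and $|(B_\mu\cap Q)\setminus P|>u$ is at most $1/(2a)$.

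So there are $\mu\in F$ and a possible value of $Q$ such that $Y(Q)$ protects $\mu$ from $P$, and $P'=(B_\mu\cap Q)\setminus P$ has at most $u$ points. Let $Z=B_\mu\cap E_W$. Then $S$ meets $A(\mu,P\cup P',Z)$. But $B_\mu\subseteq\mu\cup P\cup P'\cup Z\cup(E_V\setminus Q)$, so by Lemma \ref{family}(1) this set is contained in $R(B_\mu)$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{hit}]
Apply Lemma \ref{serve} repeatedly, each time with $\mc D$ uniform on the sets $\mu$ not yet served. There are at most $2^{\ell|U|}$ sets $\mu$, so all are served after at most $2a\ell(|U|+1)$ rounds. The union of the sets obtained is a $k$-hitting set. For large $M$ its size is at most $2a\ell(|U|+1)M^\eps T\le M^{7\eps}s(|U|+1)$.
\end{proof}

\section{Compression}

We now use hitting sets to give short descriptions of the outputs of Turing functionals. The division into two cases, one forcing divergence and one forcing a predictable output, follows Ambos-Spies, Kjos-Hanssen, Lempp, and Slaman \cite{AKLS}. Our forbidden sets, however, will constrain each coordinate separately.

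Let $K$ denote prefix-free complexity. The \emph{effective Hausdorff dimension} of $X\in2^\omega$ is $\dim X=\liminf_mK(X\restrict m)/m$; see \cite{DH}. Let $\Phi_e$, $e\in\omega$, list the Turing functionals. We identify a number with the set of smaller numbers, and call a function or string $f$ \emph{$h$-bounded} if $f(n)<h(n)$ on its domain.

\begin{df}
An order function $h$ is \emph{at least polynomial} if there is a $\gamma>0$ such that $h(n)\ge n^\gamma$ for almost all $n$. Let $\theta=\delta(h)$ if $h$ is at least polynomial, and $\theta=2\delta(h)$ otherwise.
\end{df}

\begin{thm}\label{neg}
For each order function $h$ and each $x\in\omega^\omega$ there is an $h$-bounded $f$, with $f(n)\ne x(n)$ for all $n$, such that $\dim X\le\theta$ for every $X\in 2^\omega$ computable from $f$.
\end{thm}

The following form of Theorem \ref{hit} is the one we need. Sets $H_n$ with different indices are regarded as disjoint.

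\begin{lem}\label{scale}
For each $k\ge1$ and $\eta>0$ there are an $N_0$ and infinitely many $m$ with the following property. If $N_0\le N\le N'$, and $H_n\subseteq h(n)$ has at least $h(n)-k$ elements for $N\le n<N'$, then every $\Gamma:\prod_{N\le n<N'}H_n\to\{0,1\}^m$ has a $k$-hitting set of size at most $2^{(\theta+\eta)m}$.
\end{lem}
\begin{proof}
Write $\delta=\delta(h)$. Let $\eps>0$ be small, let $\ell$ be as in Theorem \ref{hit}, and choose $N_0$ with $h(N_0)\ge\ell+2k$. Then $|H_n|\ge\max(\ell,h(n)/2)$. Since $L$ is increasing, the definition of $\delta$ gives infinitely many $M=2^m$ with $L(M)\le M^{\delta+\eps}$. Take such an $M$ that is large, and let $s=M^{\delta+3\eps}$ and $w=\lceil M^\eps\rceil$.

Among the indices $n$ with $N\le n<N'$, put into $U$ those with $n<M$ and $|H_n|<2w$. Put into $V$ those with $n<M$ and $2w\le|H_n|\le M$. Put the rest into $W$.

For $n\in U$ we have $h(n)<4w$, so $|U|\le4wL(M)\le s$. Next, $\sum_{n\in V}1/|H_n|\le2L(M)\le s$. If $n\in W$, then either $|H_n|>M$, or else $n\ge M$ and
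\[
 |H_n|\ge h(M)/2\ge M/(2L(M))\ge M/s.
\]
So Theorem \ref{hit} gives a hitting set of size at most $M^{\delta+10\eps}(|U|+1)$.

In all cases this is at most $2M^{2\delta+13\eps}$. If $h(n)\ge n^\gamma$ for almost all $n$, then $|U|\le(4w)^{1/\gamma}+O(1)$, and the size is at most $M^{\delta+10\eps+2\eps/\gamma}$ for large $M$. The lemma follows by taking $\eps$ small enough.
\end{proof}

\begin{df}
Let $\sigma$ be an $h$-bounded string. A set $S\subseteq\{0,1\}^m$ is \emph{$(e,k)$-unavoidable above $\sigma$} if, for every sequence of sets $B_n\subseteq h(n)$ with $|B_n|\le k$, there is an $h$-bounded $f$ extending $\sigma$ such that $f(n)\notin B_n$ for all $n\ge|\sigma|$, and $\Phi_e^f\restrict m$ is defined and belongs to $S$.
\end{df}

\begin{lem}\label{describe}
For each $e$, $k$, $\sigma$ there is a constant $c$ such that the following holds for all $m\ge2$ and all integers $j\le m$. If some $S\subseteq\{0,1\}^m$ with $|S|\le2^j$ is $(e,k)$-unavoidable above $\sigma$, then there is such an $S$ with $K(y)\le j+c\log m$ for all $y\in S$.
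\end{lem}
\begin{proof}
The space of sequences $(B_n)$ is compact, and a convergent computation uses only finitely many values of $f$. So $S$ is unavoidable if and only if there is an $N$ such that each of the finitely many choices of $(B_n)_{n<N}$ has a witness of length $N$. This is a computably enumerable property of $m$ and $S$. Given $m$ and $j$, search for an unavoidable set of size at most $2^j$. Each element of the first set found is described by $m$, $j$, and its position in that set.
\end{proof}

\begin{df}\emph{The Construction.}
A \emph{condition} is a pair $(\sigma,B)$, where $B=(B_n)_{n\in\omega}$ is a sequence of proper subsets $B_n\subset h(n)$ of bounded size, and $\sigma$ is a string with $\sigma(n)\in h(n)\setminus B_n$ for $n<|\sigma|$. No effectivity is required of $B$. Let $[\sigma,B]$ be the nonempty compact set of all $f$ extending $\sigma$ with $f(n)\in h(n)\setminus B_n$ for all $n$. List the pairs $(e,p)$ with $p\ge1$, assigning one to each stage after stage 0.

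\smallskip\noindent\emph{Stage 0.} Let $\sigma$ be empty and let $B_n=\{x(n)\}\cap h(n)$.

\smallskip\noindent\emph{The stage for $(e,p)$.} We are given a condition $(\sigma,B)$. Let $k\ge1$ bound the sizes of the sets $B_n$. Apply Lemma \ref{scale} with $\eta=1/p$, and lengthen $\sigma$, keeping $(\sigma,B)$ a condition, so that $|\sigma|\ge N_0$. Let $c$ be the constant of Lemma \ref{describe} for $e$, $k$, and this $\sigma$. Choose $m\ge\max(p,2)$ as in Lemma \ref{scale}, so large that $1+c\log m\le m/p$. Choose $N'>|\sigma|$ with $h(N')>(2^m+1)k$. Call a string $\tau$ of length $N'$ \emph{eligible} if it extends $\sigma$ and $(\tau,B)$ is a condition.

\smallskip\noindent\emph{Case 1.} For some eligible $\tau$, no singleton $\{y\}\subseteq\{0,1\}^m$ is $(e,k)$-unavoidable above $\tau$.

For each $y$ choose a sequence $B^y$ witnessing this. Let $B^*_n=B_n$ for $n<N'$ and $B^*_n=B_n\cup\bigcup_yB^y_n$ for $n\ge N'$. Pass to $(\tau,B^*)$.

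\smallskip\noindent\emph{Case 2.} Otherwise.

Choose $g\in[\sigma,B]$ such that $\Phi_e^g\restrict m$ is a binary string of length $m$ with $K(\Phi_e^g\restrict m)\le(\theta+2/p)m$. Let $\tau$ be an initial segment of $g$ that extends $\sigma$ and covers the use of this computation. Pass to $(\tau,B)$.

\smallskip\noindent\emph{End of Construction.}
\end{df}

\begin{lem}\label{ok}
Each stage can be carried out and produces a condition.
\end{lem}
\begin{proof}
In Case 1, $|B^*_n|\le(2^m+1)k<h(n)$ for $n\ge N'$, so $(\tau,B^*)$ is a condition.

In Case 2, choose for each eligible $\tau$ a string $\Gamma(\tau)\in\{0,1\}^m$ such that $\{\Gamma(\tau)\}$ is unavoidable above $\tau$. The eligible strings correspond to the members of $\prod_{|\sigma|\le n<N'}(h(n)\setminus B_n)$. So Lemma \ref{scale} gives a $k$-hitting set $S$ for $\Gamma$ of size at most $2^j$, where $j=\min(m,\lceil(\theta+1/p)m\rceil)$.

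We claim that $S$ is $(e,k)$-unavoidable above $\sigma$. Let sets $B'_n$ of size at most $k$ be given. Since $S$ is a hitting set, there is an eligible $\tau$ with $\Gamma(\tau)\in S$ and $\tau(n)\notin B'_n$ for $|\sigma|\le n<N'$. The choice of $\Gamma(\tau)$ then provides the required extension of $\tau$.

By Lemma \ref{describe}, there is a set unavoidable above $\sigma$ whose elements all have complexity at most $j+c\log m\le(\theta+2/p)m$. Applying its unavoidability to the sequence $B$ itself yields $g$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{neg}]
The sets $[\sigma,B]$ produced by the Construction are nested, nonempty, and compact. Let $f$ lie in their intersection. By stage 0, $f$ is $h$-bounded and differs everywhere from $x$. Suppose $X=\Phi_e^f\in2^\omega$. Case 1 cannot have occurred for any $(e,p)$, since it rules out every value of $\Phi_e^f\restrict m$. So for each $p$ there is an $m\ge p$ with $K(X\restrict m)\le(\theta+2/p)m$. Hence $\dim X\le\theta$.
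\end{proof}

\section{The threshold}

Following Simpson \cite{S} and Jananthan \cite{Jan}, we fix a numbering of the partial computable functions whose diagonal function $J(n)=\varphi_n(n)$ is \emph{linearly universal}. This means that for each partial computable $\psi$ there are $c,c'\in\omega$ with $J(cn+c')\simeq\psi(n)$ for all $n$. A function is \emph{$h$-DNR} if it is $h$-bounded and differs from $J$ wherever $J$ is defined.

The lower bound $1-\alpha$ for encoding, when $\log h(n)/\log n\to\alpha$, is due to Liu \cite[Theorem 4.1]{Liu}. We need a lower bound for all order functions and for the particular instance $J$, so we include a proof.

\begin{lem}\label{cover}
Let $f$ be $h$-$\DNR$, and let $(N_m)$ be a computable sequence of integers with $1\le N_m\le2^m$. Then $f$ computes a sequence of sets $C_m\subseteq\{0,1\}^m$ with $|C_m|\le N_m$ such that, for almost all $m$,
\[
 2^{K(y)}\ge\frac{L(N_m)}{3m^4}-2\qquad\text{for all }y\in\{0,1\}^m\setminus C_m.
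\]
\end{lem}
\begin{proof}
For $m\ge1$ let $I_m=\{i\ge1:m^3i\le N_m\text{ and }h(m^3i)\le2^m\}$, and give $i$ the mass $1/h(m^3i)$. Since $h$ is nondecreasing, $I_m$ has mass at least $L(N_m)/m^3-2$. Greedily form disjoint groups $G_1,\dots,G_{s_m}\subseteq I_m$, each of mass between $2m$ and $2m+1/2$, leaving over mass less than $2m$. Then $s_m\ge L(N_m)/(3m^4)-2$.

For each group $G$ there are maps $g_i:\{0,1\}^m\to h(m^3i)$, $i\in G$, with the following property: for every choice of $z_i<h(m^3i)$, $i\in G$, fewer than $|G|$ strings $y$ satisfy
\begin{equation}\label{miss}
 g_i(y)\ne z_i\quad\text{for all }i\in G.
\end{equation}
Indeed, choose the maps uniformly at random. Given $(z_i)$, the strings satisfy \eqref{miss} independently, each with probability at most $\exp(-2m)$. There are at most $2^{m|G|}$ choices of $(z_i)$ and at most $2^{m|G|}$ sets of $|G|$ strings. So the property fails with probability at most $(4^m\exp(-2m))^{|G|}<1$. We can therefore find such maps by search.

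Effectively enumerate the strings $y_1,y_2,\dots$ of length $m$ with $2^{K(y)}\le s_m$. By Kraft's inequality there are at most $s_m$ of them. Let $\langle m,i\rangle=2^l(2(2^li+m)+1)$, where $2^{l-1}\le m<2^l$. This pairing is injective, and $\langle m,i\rangle\le8m^2(i+1)$. Define $\psi(\langle m,i\rangle)=g_i(y_j)$ if $i\in G_j$ and $y_j$ is enumerated. Let $c,c'$ be the constants for $\psi$.

For large $m$ and all $i\ge1$ we have $c\langle m,i\rangle+c'\le m^3i$, so the numbers $z_i=f(c\langle m,i\rangle+c')$ satisfy $z_i<h(m^3i)$. Let $C_m$ consist of the strings satisfying \eqref{miss} for at least one group. Then $|C_m|\le|I_m|\le N_m$. Since $f$ differs from $J$, each $y_j$ satisfies \eqref{miss} for $G_j$, and so belongs to $C_m$. For the remaining finitely many $m$ let $C_m=\varnothing$.
\end{proof}

A sequence $X$ is \emph{$\beta$-shift complex} if $K(y)\ge\beta|y|-O(1)$ for all blocks $y$ of consecutive bits of $X$. This implies $\dim X\ge\beta$. We use the following consequence of the computable local lemma, whose proof relativizes.

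\begin{thm}[Rumyantsev and Shen {\cite[Corollary 2]{RS}}]\label{lll}
For each $0<\gamma<1$ there is an $m_0$ with the following property. Suppose that in an infinite CNF formula all clauses have at least $m_0$ variables, each variable lies in at most $2^{\gamma m}$ clauses of size $m$, and the list of these clauses is computable from the variable and $m$. Then the formula has a computable satisfying assignment.
\end{thm}

\begin{thm}\label{pos}
Every $h$-$\DNR$ function computes a sequence of dimension at least $\delta(h)$. It also computes a $\beta$-shift complex sequence for each $0<\beta<\delta(h)$.
\end{thm}
\begin{proof}
Let $f$ be $h$-DNR. We may assume that $\delta(h)>0$. Apply Lemma \ref{cover} with $N_m=\lceil2^m/m^2\rceil$. For large $m_0$, the open set of all $X$ with $X\restrict m\in C_m$ for some $m\ge m_0$ has measure less than $1$. Its measure in each cylinder is uniformly $f$-computable, since $\sum_mN_m2^{-m}$ converges effectively. So $f$ computes a sequence $X$ outside it, by always choosing a next bit that keeps the conditional measure below $1$. As $(\log N_m)/m\to1$, Lemma \ref{cover} gives $\dim X\ge\delta(h)$.

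For the second statement choose rationals $\kappa<\gamma<1$ with $\beta<\kappa\delta(h)$, and let $N_m=\lceil2^{\kappa m}\rceil$. For large $m$, every $y\in\{0,1\}^m\setminus C_m$ has $K(y)\ge\beta m$. For each large $m$, each $y\in C_m$, and each position, take the clause saying that $y$ does not occur in $X$ at that position. Each bit of $X$ lies in at most $mN_m\le2^{\gamma m}$ clauses of size $m$. Now apply Theorem \ref{lll} relative to $f$.
\end{proof}

\begin{thm}[Threshold for Positive Dimension]\label{main}
For an order function $h$ the following are equivalent.
\begin{enumerate}
\item[(1)] $\delta(h)>0$; that is, there is a $\gamma>0$ such that $\sum_{n<N}1/h(n)\ge N^\gamma$ for almost all $N$.
\item[(2)] Every $h$-$\DNR$ function computes a $\beta$-shift complex sequence for some $\beta>0$.
\item[(3)] Every $h$-$\DNR$ function computes a sequence of positive dimension.
\item[(4)] $\DNR_h$ encodes positive dimension.
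\end{enumerate}
Moreover, if $h$ is at least polynomial, then every $h$-$\DNR$ function computes a sequence of dimension at least $\delta(h)$, some $h$-$\DNR$ function computes no sequence of larger dimension, and $\DNR_h$ does not encode dimension greater than $\delta(h)$.
\end{thm}
\begin{proof}
Theorem \ref{pos} shows that (1) implies (2), and (2) clearly implies (3). To get (4) from (3), let $x$ be any total extension of $J$. If $\delta(h)=0$ then $\theta=0$, so Theorem \ref{neg} refutes (4). The last statement follows from Theorems \ref{pos} and \ref{neg}, again taking $x$ to extend $J$ for the claim about $h$-DNR functions.
\end{proof}

\begin{cor}\label{power}
If $\log h(n)/\log n\to\alpha$, then the largest dimension that can be computed by every $h$-$\DNR$ function is $\max(0,1-\alpha)$, and $\DNR_h$ encodes no larger dimension. In particular, for rational $\eps>0$, neither $\DNR_{\eps n}$ nor $\DNR_{n/\log n}$ encodes positive dimension.
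\end{cor}
\begin{proof}
Here $L(N)=N^{\max(0,1-\alpha)+o(1)}$. If $\alpha>0$, then $h$ is at least polynomial and Theorem \ref{main} applies. If $\alpha=0$, use Theorem \ref{pos}. In the two examples, rounded to order functions, $\alpha=1$.
\end{proof}

This answers Liu's question. It also shows that for rational $0<\alpha<\alpha'\le1$ there is a DNR function bounded by $\lceil n^{\alpha'}\rceil+2$ that computes no DNR function bounded by $\lceil n^\alpha\rceil+2$. For shift complexity, the sufficient bound $(\log n)^{1-\eps}$ of \cite{Jan} is replaced by an exact criterion.

One case is not fully determined by our argument. If $0<\delta(h)<1$ and $h$ is not at least polynomial, we have shown only that the best guaranteed dimension lies between $\delta(h)$ and $2\delta(h)$. The loss comes from the factor $|U|+1$ in Theorem \ref{hit}.

\begin{que}
Does Theorem \ref{neg} hold with $\theta=\delta(h)$ for every order function $h$?
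\end{que}

\end{document}
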